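\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Kum}{\operatorname{Kum}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
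\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Kummer involutions and elliptic curves of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nesterov and Oberdieck conjectured that the moduli space of elliptic curves of minimal degree on a very general
polarised hyperk\"ahler variety is pure of dimension one. By constructing curves which are invariant under a symplectic
involution of a generalised Kummer variety, and deforming them together with the involution, we disprove this conjecture
in each of the dimensions $6,10,14,\ldots$. In these dimensions it fails in particular for every polarisation of odd
divisibility on a variety of Kummer type whose square is a sufficiently large multiple of four.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

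A very general polarised hyperk\"ahler variety $(X,H)$ of dimension $2n$ has Picard rank one, and so it has a
distinguished primitive curve class $\beta$. Denote by $M_{g,0}(X,\beta)$ the moduli space of stable maps in this class
whose source is a smooth curve of genus $g$. The symplectic form raises its expected dimension by one, to
$(2n-3)(1-g)+1$. Rational curves conform to this expectation: they move in families of dimension exactly $2n-2$ (see
\cite[Proposition 2.1]{osy}, and \cite{ran, av, cmp} for their deformation theory and its applications).

In genus one the expected dimension is $1$ for every $n$, and Nesterov and Oberdieck proposed the following.

\begin{conjecture*}(\cite[Conjecture 1.1]{no})
    For every very general polarised hyperk\"ahler variety $X$, with primitive curve class $\beta$, the (possibly empty)
    space $M_{1,0}(X,\beta)$ is pure of dimension one.
\end{conjecture*}

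They verified it for K3 surfaces and for the Fano variety of lines of a cubic fourfold, and they gave an example of
generalised Kummer type in which the space is empty. The conjecture implies that $X$ contains only finitely many elliptic
curves (i.e., curves of geometric genus one) of class $\beta$ with given general $j$-invariant. Under further
transversality assumptions this number is computed by Gromov--Witten theory \cite[Proposition 1.2]{no}, and for the
variety of lines it is $3780$.

Our first result (see Section \ref{sec:genus5}) is that the conjecture is false. Here $q$ denotes the
Beauville--Bogomolov form and $\operatorname{div}(H)$ the positive generator of the ideal $q(H,H^2(X,\ZZ))$.

\begin{thmA}
    Let $m\geq2$, $k\geq1$ and $n=2m-1$. There is a component of the moduli space of polarised varieties of
    $\Kum^n$ type with
    \[q(H)=4m(m^2k-1),\qquad \operatorname{div}(H)=m,\]
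    such that, for its very general member, $M_{1,0}(X,\beta)$ has a generically smooth irreducible component of
    dimension two, on which the $j$-invariant is not constant.
\end{thmA}

The smallest case is that of sixfolds with a polarisation of square $24$ and divisibility $2$. The phenomenon is not
confined to this series. In Definition \ref{def:even} we single out the \emph{even} polarisations by a congruence
condition. They include all those with $\operatorname{div}(H)$ odd and $4\mid q(H)$, and we prove the following in
Section \ref{sec:higher}.

\begin{thmB}
    For every odd $n\geq3$ there is a constant $q_n$ with the following property. If $(X,H)$ is a very general polarised
    variety of $\Kum^n$ type, with $H$ even and $q(H)\geq q_n$, then $M_{1,0}(X,\beta)$ has an irreducible component of
    dimension at least two, on which the $j$-invariant is not constant.
\end{thmB}

In both theorems, then, all but finitely many values of $j$ are attained by infinitely many elliptic curves of minimal
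degree. We make no claim about varieties of $K3^{[n]}$ type, or of $\Kum^n$ type with $n$ even, and the constant $q_n$ is
not made explicit.

The excess dimension is caused by the involution $-1$ of a generalised Kummer variety $K_n(A)$, which survives in all
deformations \cite{ht}. A curve $C\subset A\times E$ of degree $n+1$ over an elliptic curve $E$, whose fibres sum to zero,
defines a map $E\to K_n(A)$; for the analogous construction of rational curves see \cite{klm}. If $C$ is symmetric and
contains exactly four $2$-torsion points, then the \emph{equivariant} deformations of this map have expected dimension
two. In Section \ref{sec:symmetric} we deform such maps along the Hodge locus of their class, by an equivariant version of
the dimension count used for rational curves in \cite{ran, av, cmp}. The main work is to produce suitable curves $C$ in
prescribed primitive classes. For Theorem A they are double covers of genus two curves with four branch points, for which
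the Prym map is known to have positive dimensional fibres (see \cite{fns}). For Theorem B we attach elliptic tails to
these curves and smooth the result.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$. Polarisations are primitive, curve classes are taken modulo torsion, and `very general' refers to a
component of the moduli space. Throughout, $n\geq3$ is odd and \[N=n+1=2m.\] For a vector space with an involution,
superscripts $\pm$ denote the eigenspaces, and for an equivariant bundle on a curve we write
$\chi^+=\dim (H^0)^+-\dim (H^1)^+$. We denote by $\fH_g$ the Siegel space of genus $g$.

Let $A$ be an abelian surface and $K=K_n(A)$ the fibre over $0$ of the summation map $A^{[N]}\to A$. From
\cite{beauville} we have an orthogonal decomposition
\[H^2(K,\ZZ)=H^2(A,\ZZ)\oplus\ZZ\delta,\qquad q(\delta)=-2N,\]
where $q$ is the intersection form on the first summand and $\delta=-c_1(\OO_A^{[N]})$. We use $q$ to identify curve
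classes with elements of the dual lattice, so that they take the form
\begin{equation}\label{eq:beta}
    \beta=\ell-\frac{r}{2N}\,\delta,\qquad \ell\in H^2(A,\ZZ),\quad r=\beta.\delta\in\ZZ.
\end{equation}
With the same identification, the primitive curve class of a polarised variety $(X,H)$ of $\Kum^n$ type is
$\beta=H/\operatorname{div}(H)$. Note that $\operatorname{div}(H)$ is the order of $\beta$ in the discriminant group
$\ZZ/2N$.

\begin{definition}\label{def:even}
    The polarisation $H$ is \emph{even} if some parallel transport operator $H^2(X,\ZZ)\to H^2(K,\ZZ)$ takes $\beta$ to a
    class \eqref{eq:beta} with $2\mid r$ and $4\mid\ell^2$.
\end{definition}

If $\gamma=\operatorname{div}(H)$ is odd then $\gamma\mid N$, and writing $H=\gamma\ell-i\delta$ we find that
$r=2iN/\gamma$ is even and $q(H)\equiv\ell^2 \bmod 4$. In this case $H$ is therefore even if and only if $4\mid q(H)$.

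The following is well known (cf.\ \cite{song}).

\begin{lemma}\label{lem:eichler}
    Let $(X,H)$ and $(X',H')$ be polarised varieties of $\Kum^n$ type. Assume that, after parallel transport to $K$,
    their primitive curve classes have the same square and are congruent modulo $H^2(K,\ZZ)$. Then they lie in the same
    irreducible component of the moduli space.
\end{lemma}
\begin{proof}
    The two curve classes have the same order in the discriminant group, so $H$ and $H'$ have the same divisibility and
    square. Eichler's criterion \cite[Proposition 3.3]{ghs} gives an isometry taking $H$ to $H'$ which preserves the
    orientation, has determinant $1$ and is trivial on the discriminant group. Every such isometry is a monodromy
    operator \cite[Theorem 1.4]{markmankummer}. Finally, polarised varieties related by a parallel transport operator
    which matches the polarisations belong to the same component \cite[\S\S 7--8]{markmansurvey}.
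\end{proof}

Let $\iota$ be the involution of $K$ induced by $-1_A$. It is trivial on $H^2(K,\ZZ)$, so by local Torelli it is trivial
on the Kuranishi space $\Def(K)$, which is smooth of dimension five. Hence $\iota$ extends to a fibrewise involution of
the universal family $(X_b)_{b\in\Def(K)}$ (see \cite[Theorem 2.1]{ht}). For a non-zero Hodge class $\beta$, the locus
$\Def(K,\beta)$ where $\beta$ remains a Hodge class is smooth of dimension four.

Finally, we will use the following consequence of the semicontinuity of fibre dimension and Remmert's open mapping
theorem.

\begin{lemma}\label{lem:open}
    Let $\nu:Y\to B$ be a map of germs of analytic spaces, with $B$ smooth. If every component of $Y$ has dimension at
    least $\dim B+1$ and the central fibre has dimension at most one, then $Y$ is pure of dimension $\dim B+1$, and $\nu$
    is open with fibres of pure dimension one.
\end{lemma}

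\section{Symmetric Curves and Their Deformations}\label{sec:symmetric}

Let $A$ be an abelian surface and $E$ an elliptic curve. For a curve $C\subset A\times E$ we denote the projections by
$\varphi:C\to A$ and $\pi:C\to E$, and we put $L=\varphi_*[C]\in H^2(A,\ZZ)$.

\begin{definition}\label{def:admissible}
    A smooth connected curve $C\subset A\times E$ is \emph{admissible} if
    \begin{enumerate}
        \item $C=-C$, and $C$ contains exactly four $2$-torsion points $x_0,\ldots,x_3$, all of them in $A\times\{0\}$,
        \item $\pi$ has degree $N$, and $\varphi^*H^1(A,\ZZ)$ is orthogonal to $\pi^*H^1(E,\ZZ)$ in $H^1(C,\ZZ)$,
        \item $L^2>0$.
    \end{enumerate}
    It is \emph{regular} if, in addition, the locus of $(-1)$-invariant curves in the Hilbert scheme of $A\times E$ has
    dimension at most one at $[C]$.
\end{definition}

We write $\iota$ also for the involution of $C$, and $\cN$ for the normal bundle of $C$ in $A\times E$.

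\begin{lemma}\label{lem:normal}
    If $C$ is admissible then $\chi^+(\cN)=-2$, and $H^1(\cN)^+$ is dual to $H^0(\cN)^-$. In particular, if
    $\dim H^1(\cN)^+=3$, then $C$ is regular and $h^0(\cN)=4$.
\end{lemma}
\begin{proof}
    Let $\epsilon$ be the sign character. As $-1$ acts by $\epsilon$ on the volume form of the threefold $A\times E$, we
    have $\det\cN\cong\omega_C\otimes\epsilon$. Thus $\chi(\cN)=0$ and
    $\cN^\vee\otimes\omega_C\cong\cN\otimes\epsilon$, and Serre duality gives the second claim. At each $x_i$ the
    involution acts by $-1$ on the fibre of $\cN$ and on the tangent line. By the holomorphic Lefschetz formula its trace
    on $H^0(\cN)-H^1(\cN)$ is $4\cdot(-2)/2=-4$, so $\chi^+(\cN)=-2$.

    If $\dim H^1(\cN)^+=3$, we obtain $\dim H^0(\cN)^-=3$ and $\dim H^0(\cN)^+=1$. The last space is the tangent space
    to the locus of invariant curves.
\end{proof}

\begin{lemma}\label{lem:map}
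    Let $C$ be admissible of genus $g$. Then $e\mapsto\pi^{-1}(e)\subset A$ defines a morphism $f:E\to K$ with
    $f(-e)=\iota f(e)$, of class
    \[\beta_C=L-\frac{g-1}{2N}\,\delta.\]
    Moreover $\chi^+(f^*T_K)=0$ and $h^0(f^*T_K)=h^0(\cN)-2$.
\end{lemma}
\begin{proof}
    Since $\pi$ is finite and flat we obtain an equivariant morphism $f:E\to A^{[N]}$. Its composition with the summation
    map induces $\pi_*\varphi^*$ on $H^1$. This is zero by condition (2), so the composition is constant. Over a non-zero
    $2$-torsion point of $E$ the fibre of $\pi$ consists of pairs $\pm a$, so the constant is $0$ and $f(E)\subset K$.

    For $\alpha\in H^2(A,\ZZ)$ we have $\beta_C.\alpha=\int_C\varphi^*\alpha=L.\alpha$, whereas
    $\beta_C.\delta=-\deg\pi_*\OO_C=g-1$. This gives the class.

    The tangent space of $A^{[N]}$ at $\pi^{-1}(e)$ is the space of sections of $\cN|_{\pi^{-1}(e)}$, and the vector
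    fields of translations span a complement to $T_K$. Hence there is an equivariant isomorphism
    \[\pi_*\cN\cong f^*T_{A^{[N]}}\cong f^*T_K\oplus(T_0A\otimes\OO_E).\]
    Both $T_0A$ and $H^1(\OO_E)$ are anti-invariant, so the last summand has $h^0=2$ and $\chi^+=-2$. We conclude by
    Lemma \ref{lem:normal}.
\end{proof}

\begin{proposition}\label{prop:deform}
    Let $C$ be a regular curve such that $\beta=\beta_C$ is primitive and $q(\beta)>0$, and let $H\in H^2(K,\ZZ)$ be the
    primitive positive multiple of $\beta$. Then $(K,H)$ deforms to a polarised variety. For the very general member
    $(X,H)$ of the corresponding component $\cM$ of the moduli space, $M_{1,0}(X,\beta)$ has an irreducible component of
    dimension at least two on which $j$ is not constant. If $h^0(\cN)=4$, it has such a component which is generically
    smooth of dimension two.
\end{proposition}
\begin{proof}
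    Let $(E_\tau)_{\tau\in T}$ be the universal deformation of $(E,0)$, with $T$ a disc. Let $Y$ be the germ at $f$ of the
    space of triples $(b,\tau,f')$, where $b\in\Def(K)$, $\tau\in T$ and $f':E_\tau\to X_b$ satisfies
    $f'(-e)=\iota f'(e)$. Relative to $\Def(K)\times T$, equivariant maps have tangent space $H^0(f^*T_K)^+$ and
    obstructions in $H^1(f^*T_K)^+$. By Lemma \ref{lem:map}, every component of $Y$ therefore has dimension at least
    \[\dim\Def(K)+\dim T+\chi^+(f^*T_K)=6.\]
    On the other hand, the projection of $Y$ takes values in $\Def(K,\beta)\times T$, which is smooth of dimension five.
    A point of its central fibre is an equivariant map $E\to K$, and is determined by an invariant curve in $A\times E$
    close to $C$. Since $C$ is regular, this fibre has dimension at most one. Lemma \ref{lem:open} now gives a
    one-dimensional family of equivariant maps $E_\tau\to X_b$ of class $\beta$ for \emph{every}
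    $(b,\tau)\in\Def(K,\beta)\times T$ close to the origin.

    These maps are birational onto their images because $\beta$ is primitive. If two of them have the same image, they
    differ by an automorphism of the curve $E_\tau$ which commutes with $-1$, and there are only finitely many of those.
    So $X_b$ contains infinitely many curves of class $\beta$ with normalisation $E_\tau$.

    For $b\in\Def(K,\beta)$ very general we have $\Pic X_b=\ZZ H$. As $q(H)>0$, the manifold $X_b$ is projective
    \cite{huybrechts}, and $H$ is ample since it is positive on the effective class $\beta$. Ampleness being open, the
    pairs $(X_b,H)$ fill a non-empty Euclidean open subset of a component $\cM$. Choose an irreducible variety $U$ which
    carries a family of polarised varieties dominating $\cM$. The relative space of stable maps of class $\beta$ from
    smooth genus one curves is of finite type over $U\times\mathbb{A}^1$, the second factor being the $j$-line. The set of
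    points over which it has positive dimensional fibre is constructible and contains a non-empty Euclidean open set, so
    it contains a dense Zariski open set. This proves the first claim.

    If $h^0(\cN)=4$ then $h^0(f^*T_K)=2$, so by semicontinuity we may run the last argument on the open locus of maps
    $f':E'\to X$ with $h^0(f'^*T_X)\leq2$. At such a map the tangent space of $M_{1,0}(X,\beta)$ has dimension at most
    $h^0(f'^*T_X)-h^0(T_{E'})+h^1(T_{E'})\leq2$, which gives the second claim.
\end{proof}

\section{Curves of Genus Five}\label{sec:genus5}

In this section we construct regular curves of genus five. We begin with the cover $\pi$ and recover the abelian surface
from it.

\subsection{The cover and its abelian surface}

Fix an elliptic curve $E$, and let $v_0,\ldots,v_3$ be the branch points of $E\to E/{\pm1}=\PP^1$, where $v_0$ is the
image of the origin. Consider the permutations $a(i)=1-i$ and $b(i)=3-i$ of $\ZZ/N$. As $N$ is even, they are involutions
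without fixed points. Let $a_0$ be obtained from $a$ by deleting its two cycles $(0,1)$ and $(-1,2)$. The product of the
permutations
\[a_0,\quad (0,1),\quad (-1,2),\quad a,\quad b,\quad b,\quad (1,2),\quad (1,2)\]
is trivial. They generate $S_N$, since conjugating $(0,1)$ and $(1,2)$ by the powers of $ba:i\mapsto i+2$ gives all the
transpositions $(i,i+1)$. Assigning $a_0,a,b,b$ to $v_0,\ldots,v_3$, and the transpositions to four further points, we
obtain a cover $\overline{C}\to\PP^1$ of degree $N$. By Riemann--Hurwitz, $\overline{C}$ has genus two.

Let $C$ be the normalisation of $\overline{C}\times_{\PP^1}E$, with its projections $\rho:C\to\overline{C}$ and
$\pi:C\to E$, and let $\iota$ be the involution of $\rho$. The monodromy group of $\pi$ is a normal subgroup of $S_N$
containing a transposition, so it is $S_N$. Thus $C$ is connected and
\begin{equation}\label{eq:primitive}
    \text{the extension $\CC(E)\subset\CC(C)$ has no proper intermediate field.}
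\end{equation}
The map $\pi$ is unramified over $E[2]$ and has eight simple branch points $\pm\lambda_1,\ldots,\pm\lambda_4$, so $C$ has
genus five. The fixed points $x_0,\ldots,x_3$ of $\iota$ correspond to the four fixed points of $a_0$, and lie in
$\pi^{-1}(0)$.

Define an abelian surface and a map to it by
\[A_1=J(C)\big/\big(\rho^*J(\overline{C})+\pi^*\Pic^0(E)\big),\qquad \varphi_1(x)=[x-x_0].\]
Since $x+\iota x-2x_0$ is pulled back from $\overline{C}$, we have $\varphi_1\circ\iota=-\varphi_1$. The maps
$\rho^*$ and $\pi^*$ on Jacobians are injective, as neither cover factors through a non-trivial \'etale cover. We claim
that
\begin{equation}\label{eq:intersection}
    \rho^*J(\overline{C})\cap\pi^*\Pic^0(E)=\pi^*\Pic^0(E)[2].
\end{equation}
Indeed, $\iota$ acts on the left hand side both as $1$ and as $-1$. Conversely $\Pic^0(E)[2]$ is generated by differences
of non-zero $2$-torsion points, and the fibres of $\pi$ over these points are pulled back from $\overline{C}$.

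\begin{lemma}\label{lem:distinct}
    The four $2$-torsion points $\varphi_1(x_i)$ are distinct.
\end{lemma}
\begin{proof}
    Suppose that $x_i-x_j\sim\rho^*\xi+\pi^*\varepsilon$ with $i\neq j$. Applying $1-\iota$ gives $2\varepsilon=0$, so
    by \eqref{eq:intersection} the line bundle $\OO_C(x_i-x_j)$ is pulled back from $\overline{C}$. Some lift of $\iota$
    to it is then trivial on the fibres over all four fixed points. However, the natural lift acts by $-1$ over $x_i,x_j$
    and by $1$ over the other two, and any two lifts differ by a scalar.
\end{proof}

Fix $k\geq1$ and a cyclic subgroup $G\subset A_1$ of order $k$ which contains none of the differences
$\varphi_1(x_i)-\varphi_1(x_j)$, $i\neq j$. This is possible because they make up at most six of the fifteen points of
order two. Let $A=A_1/G$, let $\varphi:C\to A$ be the induced map, and put $L=\varphi_*[C]$. The points $\varphi(x_i)$ are
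still distinct.

\begin{lemma}\label{lem:class}
    We have $L^2=2Nk$, and $L$ is not divisible by $2$. If $k=1$ then $L$ is primitive.
\end{lemma}
\begin{proof}
    Assume first that $k=1$. Then $W=\varphi^*H^1(A,\ZZ)$ is the orthogonal complement, in the unimodular lattice
    $H^1(C,\ZZ)$, of the orthogonal sum
    \[R=\rho^*H^1(\overline{C},\ZZ)\oplus\pi^*H^1(E,\ZZ).\]
    The cup product has type $(2,2,N)$ on $R$, and by \eqref{eq:intersection} the index of $R$ in its saturation is four.
    Hence the saturation has Pfaffian $N$, and the odd part of its discriminant group is generated by two elements. The
    same holds for $W$, which has an isomorphic discriminant group. Now the form on $W=H^1(A,\ZZ)$ is
    $(\alpha,\alpha')\mapsto\int_AL\cup\alpha\cup\alpha'$, whose Pfaffian is $L^2/2$. So $L^2=2N$ and $L$ is not
    divisible by an odd prime. For arbitrary $k$, pushing forward by an isogeny of degree $k$ multiplies the square by
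    $k$.

    It remains to exclude divisibility by $2$. The multiplicity of the symmetric divisor $\varphi_*C$ at a point of
    $A[2]$ is the sum of the orders of vanishing of $\varphi$ at its preimages. Preimages which are not fixed by $\iota$
    come in pairs, and at a fixed point the order is odd. Thus the multiplicity is odd at exactly four points of $A[2]$.
    If $L$ were divisible by $2$, then $\OO_A(\varphi_*C)$ would be the square of a symmetric line bundle times a
    $2$-torsion line bundle. The normalised lift of $-1$ would act on its fibres over $A[2]$ by a character of $A[2]$, and
    the number of points of odd multiplicity would be $0$, $8$ or $16$ (see \cite[\S 4.7]{bl}).
\end{proof}

\subsection{Moving the branch points}

Keeping $E$ fixed, we let $\lambda=(\lambda_1,\ldots,\lambda_4)$ vary in a small polydisc $\Lambda$. The curves $C$ and
the surfaces $A$ form holomorphic families over $\Lambda$. We identify all the surfaces with the single real torus
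$\TT=H_1(A,\RR)/H_1(A,\ZZ)$, so that a section of the second family is a real analytic map to $\TT$.

\begin{lemma}\label{lem:nonconstant}
    Let $x,y$ be disjoint holomorphic sections of the family of curves over a connected open subset of $\Lambda$, such
    that $\pi(x)=\pi(y)$. If they are not both fixed by $\iota$, then the map $\varphi(x)-\varphi(y)$ to $\TT$ is not
    constant.
\end{lemma}
\begin{proof}
    Suppose that it is constant. We shrink the open set freely, and in particular we assume that any coincidence between
    $x,y,\iota x,\iota y$ and the ramification points of $\pi$ holds either identically or nowhere. Put $\mu=\pi(x)$ and
    \[\Delta=x-y-\iota x+\iota y.\]
    The coefficient of $x$ in $\Delta$ is $\geq0$, that of $y$ is $\leq0$, and they are not both zero.

    The class of $\Delta$ lies in the Prym variety $P=(1-\iota)J(C)$, and the isogeny $(\varphi_*,\pi_*):P\to A\times E$
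    sends it to $(2\varphi(x)-2\varphi(y),0)$. So this class is constant in the real torus underlying $J(C)$, which is the
    group of unitary characters of $\pi_1(C)$. In other words, there is a multivalued meromorphic function $u$ on $C$ with
    divisor $\Delta$, depending holomorphically on $\lambda$, whose multipliers are unitary and independent of $\lambda$.
    The function $u\cdot\iota^*u$ has unitary multipliers and no zeros or poles, so it is constant on each curve. As $x_0$
    is not in the support of $\Delta$, we may normalise one branch by $u(x_0)=1$, and then $\iota^*u=1/u$ near $x_0$.

    Let $z$ be the flat coordinate on $E$. For a tangent vector $v$ to $\Lambda$, let $h_v$ be the derivative of $\log u$
    in the direction $v$, taken with $z$ held fixed. It is a single-valued, anti-invariant meromorphic function on $C$.
    Assume that $v(\mu)=0$. Near an unramified point, $\log u$ is the sum of a holomorphic function of $(z,\lambda)$ and
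    an integer multiple of $\log(z\mp\mu)$, so $h_v$ is holomorphic there. Near a ramification point write
    $z=\pm\lambda_i+\zeta^2$. Then $\log u$ is the sum of a holomorphic function of $(\zeta,\lambda)$ and an integer
    multiple of $\log\zeta$, and the latter occurs only if $\lambda_i=\pm\mu$ identically, in which case $v(\zeta)=0$. In
    any case $v(\zeta)=\mp v(\lambda_i)/2\zeta$, so $h_v$ has at most a simple pole. Therefore
    \[h_v\,\pi^*dz\in H^0(\omega_C)^+=H^0(\omega_{\overline{C}}),\]
    a space of dimension two. The equations $v(\mu)=0$ and $h_v=0$ thus impose at most three linear conditions on $v$.
    Since $\dim\Lambda=4$, on some open set they are satisfied by a nowhere vanishing holomorphic vector field.

    Along an integral curve of this field the branches of $u$, viewed as functions of $z$, do not change. The same is then
    true of the rational function $w=d\log u/\pi^*dz$, and so of its characteristic polynomial over $\CC(E)$. If $w$
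    generated $\CC(C)$ over $\CC(E)$, this polynomial would determine the cover $\pi$, whereas the branch points move.
    From \eqref{eq:primitive} we deduce that $w\in\CC(E)$, i.e., $d\log u$ is pulled back from $E$. Its residues at $x$
    and $y$ are then positive multiples of one and the same number. But they are the coefficients of $x$ and $y$ in
    $\Delta$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:genus5}
    For general $\lambda\in\Lambda$ the map $\psi=(\varphi,\pi):C\to A\times E$ is an embedding. Its image is a regular
    curve with $h^0(\cN)=4$.
\end{proposition}
\begin{proof}
    Write $\rho_*\OO_C=\OO_{\overline{C}}\oplus\eta^{-1}$, where $\deg\eta=2$. Pullback by $\psi$ identifies the
    holomorphic one-forms on $A\times E$ with
    \[V=H^0(\omega_C)^-=H^0(\omega_{\overline{C}}\otimes\eta).\]
    The line bundle $\omega_{\overline{C}}\otimes\eta$ has degree four, so it is base point free, and it pulls back to
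    $\omega_C$. Hence $\psi$ is an immersion for all $\lambda$. It follows that the set of $(\lambda,x,y)$ with $x\neq y$
    and $\psi(x)=\psi(y)$ is analytic and proper over $\Lambda$. If it surjected onto $\Lambda$ it would have a
    holomorphic section over some open subset, contradicting Lemma \ref{lem:nonconstant} or the fact that the
    $\varphi(x_i)$ are distinct. So $\psi$ is an embedding for general $\lambda$, and its image is admissible by
    construction and Lemma \ref{lem:class}.

    By Lemma \ref{lem:normal} it remains to see that $\dim H^1(\cN)^+=3$. By Serre duality and the conormal sequence,
    this space is dual to the kernel of the multiplication map $V\otimes V\to H^0(\omega_C^2)$. The kernel equals
    $\bigwedge^2V$ unless $\omega_{\overline{C}}\otimes\eta$ maps $\overline{C}$ onto a conic. In that case the map has
    degree two, so $\eta\cong\omega_{\overline{C}}$ and the branch divisor of $\rho$ consists of two hyperelliptic fibres.
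    Then $C$ is given by equations $y_1^2=F_6(t)$, $y_2^2=F_2(t)$ with $\deg F_i=i$, the involution $\iota$ changes the
    sign of $y_2$, and $V$ is spanned by the forms $t^idt/y_1y_2$ for $i=0,1,2$. The involution
    $\kappa:(y_1,y_2)\mapsto(-y_1,-y_2)$ is trivial on $V$, so $\pi\circ\kappa-\pi$ is constant. The constant is zero,
    since $\kappa$ commutes with $\iota$ and so permutes the $x_i$. Thus $\pi$ factors through $C/\kappa$, which
    contradicts \eqref{eq:primitive} as $N>2$.
\end{proof}

\begin{proof}[Proof of Theorem A]
    Let $C$ be as in Proposition \ref{prop:genus5}. By Lemma \ref{lem:map} we have $\beta_C=L-\delta/m$. This class is
    primitive, because $\beta_C.\delta=4$ and $L$ is not divisible by $2$. Its primitive integral multiple is
    $H=mL-\delta$, which has divisibility $m$, and by Lemma \ref{lem:class}
    \[q(H)=m^2\cdot4mk-4m=4m(m^2k-1)>0.\]
    The result follows from Proposition \ref{prop:deform}.
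\end{proof}

\begin{remark}
    Let $m=2$. Since $\ZZ/8$ has a single element of order two, Lemma \ref{lem:eichler} shows that the moduli space in
    Theorem A is irreducible. The fixed locus of $\iota$ on $K_3(A)$ consists of a fourfold and $140$ isolated points
    \cite{kmo}. The map $f$ sends the origin of $E$ to one of the isolated points and the other three $2$-torsion points
    to the fourfold. If moreover $k=1$, then $L$ is primitive with $L^2=8$, so by adjunction $\varphi$ embeds $C$ as a
    smooth symmetric curve in a $(1,4)$-polarised abelian surface.
\end{remark}

\section{Curves of Higher Genus}\label{sec:higher}

To reach the other even polarisations we have to vary both the genus and $L^2$. We do this by induction, each step raising
the genus by two.

Let $C\subset A\times E$ be admissible of genus $g$, and assume that $\pi$ has $2g-2$ distinct branch points
$\pm\lambda_1,\ldots,\pm\lambda_{g-1}$. The quotient $C/\iota$ has genus $h=(g-1)/2$. The deformations $C_s\to E_\tau$ of
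the cover together with its involution are parametrised by a polydisc $S$ of dimension $g$, whose coordinates are the
period $\tau$ of $E$ and the $\lambda_i$. The anti-invariant classes in $H^1(C_s,\QQ)$ orthogonal to
$\pi^*H^1(E_\tau,\QQ)$ form a polarised variation of Hodge structure of rank $2h$. It contains the flat sublattice
$W=\varphi^*H^1(A,\ZZ)$, which is non-degenerate of rank four since $L^2>0$. Let
\[Z=\{s\in S: W\text{ is a Hodge substructure of }H^1(C_s,\ZZ)\},\]
with its reduced structure. This is the preimage under the period map of the submanifold
$\fH_2\times\fH_{h-2}\subset\fH_h$, of codimension $2(h-2)=g-5$. Hence
\begin{equation}\label{eq:five}
    \text{every component of $Z$ has dimension at least five.}
\end{equation}

For $s\in Z$ the Hodge structure on $W$ makes the real torus $\TT$ underlying $A$ into an abelian surface $A_s$ polarised
by $L$. Integration from $x_0$ gives an equivariant map $C_s\to A_s$ deforming $\varphi$, and for $s$ near the origin
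$C_s\subset A_s\times E_\tau$ is admissible. We obtain a map
\[\nu:Z\to\fH_2\times\fH_1,\qquad s\mapsto(A_s,E_\tau).\]
A map from a curve to a torus is determined by its effect on $H^1$ and its value at one point. So the germ at $s$ of the
fibre of $\nu$ parametrises exactly the invariant curves in $A_s\times E_\tau$ which are close to $C_s$.

Given a ramification point $p$ of $\pi$, the other $N-2$ points $x$ of its fibre are unramified. All these points extend
to sections over $S$, and we consider the real analytic maps
\[\sigma_x=\varphi(x)-\varphi(p):Z\to\TT.\]

\begin{definition}
    A curve $C$ as above is \emph{good} if $L$ is primitive, and at the origin $Z$ is smooth of dimension five, $\nu$ is
    a submersion and, for some ramification point $p$, all the differentials $d\sigma_x$ are non-zero.
\end{definition}

Good curves are regular. There exists a good curve with $g=5$ and $L^2=2N$: for the curve of Proposition
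\ref{prop:genus5} with $k=1$ we have $Z=S$, the fibres of $\nu$ have dimension one by Lemma \ref{lem:open}, and the
$\sigma_x$ are not constant by Lemma \ref{lem:nonconstant}, so that $C_s$ is good for general $s$.

\subsection{Specialising the abelian surface}

For a real plane $\Pi\subset H_1(\TT,\RR)$, oriented so that $L$ is positive on it, let $Z_\Pi\subset Z$ be the locus
where $\Pi$ is a complex line in $T_0A_s$. If $\Pi$ is rational it defines a subtorus $D\subset\TT$, which is an elliptic
curve in $A_s$ precisely for $s$ in $Z_D:=Z_\Pi$.

\begin{lemma}\label{lem:specialise}
    Let $C$ be good, and shrink $Z$ so that it is smooth and $\nu$ is a submersion. For every sufficiently large integer
    $c$ there are a point $s\in Z$ and an elliptic curve $D\subset A_s$ such that
    \begin{enumerate}
        \item $L.D=c$ and $L+2D$ is primitive,
        \item $d\varphi(T_pC_s)\neq T_0D$,
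        \item $Z_D$ is smooth of dimension four, and for every $x$ we have that $\sigma_x(s)\notin D$ and that $\sigma_x$
        is not constant on the germ of $Z_D$ at $s$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    The complex structures in $\fH_2$ which preserve $\Pi$ are those which preserve its $L$-orthogonal complement
    $\Pi^\perp$, and they form a smooth divisor $\fH_1\times\fH_1$. Hence $Z_\Pi=Z_{\Pi^\perp}$ is a smooth divisor in
    $Z$, if it is not empty. As $\Pi$ runs over the complex lines in $T_0A$, the tangent planes
    $\Sym^2\Pi\oplus\Sym^2\Pi^\perp$ span the tangent space $\Sym^2T_0A$ of $\fH_2$, so the spaces $T_0Z_\Pi$ span $T_0Z$.
    Suppose that $d\sigma_x(T_0Z_\Pi)\subset\Pi$ for all these $\Pi$. Then
    $d\sigma_x(T_0Z_\Pi)\subset\Pi\cap\Pi^\perp=0$ for all of them, and so $d\sigma_x=0$, which is excluded. By real
    analyticity, at $s=0$ a general complex line $\Pi$ satisfies
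    \begin{equation}\label{eq:conditions}
        d\varphi(T_pC_s)\neq\Pi\qquad\text{and}\qquad d\sigma_x(T_sZ_\Pi)\not\subset\Pi\quad\text{for all }x.
    \end{equation}
    These conditions are open on the manifold of pairs $(s,\Pi)$ with $s\in Z_\Pi$. This manifold maps submersively to the
    Grassmannian of oriented real planes, because $Z\to\fH_2$ is a submersion and $\mathrm{Sp}_4(\RR)$ is transitive on
    the pairs consisting of a point of $\fH_2$ and a complex line. So there is a non-empty open set $\Omega$ of oriented
    planes, each of which satisfies \eqref{eq:conditions} at some $s\in Z_\Pi$. If $\Pi\in\Omega$ is rational, each
    $\sigma_x$ induces a non-constant real analytic map from a neighbourhood of $s$ in $Z_D$ to $\TT/D$. After moving $s$
    slightly in $Z_D$ we then have (2) and (3).

    It remains to find a rational plane in $\Omega$ satisfying (1). Oriented planes correspond to isotropic rays in
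    $H_2(\TT,\RR)=H^2(\TT,\RR)$, and the classes of subtori $D$ are the primitive isotropic vectors. As $L$ is primitive,
    we can identify $H^2(\TT,\ZZ)$ with the lattice of vectors $(u_1,u_2,u_3;v_1,v_2,v_3)\in\ZZ^6$ with quadratic form
    $2\sum u_iv_i$, in such a way that $L=(1,0,0;d,0,0)$. The rays spanned by integer vectors $(a_1,a_2,a_3)$ with
    $\gcd(a_2,a_3)=1$ are dense in $\RR^3$. So $\Omega$ contains the ray of an isotropic vector $(a;b)$ with $a$ of this
    kind and $b\in\RR^3$. Put $c_0=b_1+da_1>0$.

    By the prime number theorem we may choose, for each large $c$, a prime $M\nmid c$ so that $c/M\to c_0$ as
    $c\to\infty$. Set $u_i=Ma_i$ and $v_1=c-du_1$, and let $(v_2,v_3)$ be an integer solution of
    \[a_2v_2+a_3v_3=-a_1v_1\]
    which is as close as possible to $M(b_2,b_3)$. Then $D=(u;v)$ is isotropic, $L.D=c$ and $D/M\to(a;b)$, so the ray of
    $D$ lies in $\Omega$ for $c$ large. The vector $D$ is primitive since $\gcd(u_2,u_3)=M$ does not divide $v_1$, and
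    $L+2D$ is primitive since $\gcd(1+2Ma_1,2Ma_2,2Ma_3)=1$.
\end{proof}

\subsection{Attaching and smoothing elliptic tails}

\begin{proposition}\label{prop:induction}
    Suppose that there is a good curve of genus $g$ with $L^2=2d$. Then for every sufficiently large integer $c$ there is
    a good curve of genus $g+2$ with $L^2=2d+4c$.
\end{proposition}
\begin{proof}
    Take $s$ and $D$ as in Lemma \ref{lem:specialise}, make $s$ the origin of $S$ and rename $C_s\subset A_s\times E_\tau$
    as $C\subset A\times E$. Say that $\pi(p)=\lambda_1$. Viewing $D$ as a subgroup of $A\times E$, consider
    \[C^0=C\cup(p+D)\cup(-p+D).\]
    The two tails lie in different fibres over $E$ and contain no $2$-torsion points, since $\lambda_1\neq-\lambda_1$. By
    (2) and (3) of the lemma, each meets $C$ in a single point, with distinct tangent lines. So $C^0$ is a symmetric nodal
    curve of compact type and arithmetic genus $g+2$. Its projection to $A$ has the primitive class $L'=L+2D$, of square
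    $2d+4c$.

    We first smooth $C^0$ as a cover of $E$. Let $D_\theta$ be the elliptic curve with period $\theta$ close to that of
    $D$, and let $e_1(\theta),e_2(\theta),e_3(\theta)$ be the values of its Weierstrass function at the half periods. Near
    $p$, over a small fixed disc in $E_\tau$, the cover $C_s$ has equation $y^2=z-\lambda_1$. Replace this piece by
    \[y^2=\prod_{i=1}^3\big(z-\lambda_1-t^2e_i(\theta)\big),\]
    which defines the same cover near the boundary of the disc, and do the symmetric operation near $-p$. For small
    $t\neq0$ the result is a smooth cover of genus $g+2$ with distinct branch points, carrying an involution with the same
    four fixed points. For $t=0$ it has two cusps. The blowup of $(z-\lambda_1,y,t)$ with weights $(2,3,1)$, i.e., the
    usual stable reduction of a cusp \cite[\S 3.C]{hm}, replaces each of them by a tail $D_\theta$ attached to $C_s$. We
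    obtain a family of curves of compact type over a polydisc $S'$ of dimension $g+2$, with coordinates $(s,\theta,t)$ and
    central fibre $C^0$. Where $t\neq0$, the period $\tau$ and the branch points are local coordinates on $S'$.

    The period map of this family is holomorphic on all of $S'$. Let $Z'\subset S'$ be the locus where the image of
    $H^1(A,\ZZ)$ in $H^1(C^0,\ZZ)$ remains a Hodge substructure. This image is anti-invariant, non-degenerate and
    orthogonal to $\pi^*H^1(E,\ZZ)$, so as in \eqref{eq:five} every component of $Z'$ has dimension at least five. Since
    the nodes are separating, the relative one-forms have no residues there, and integration from $x_0$ defines a
    holomorphic map $\varphi'$ from the curves over $Z'$ to the corresponding abelian surfaces. The map $(\varphi',\pi)$
    is an embedding on $C^0$, and hence on all nearby fibres. Let $\nu':Z'\to\fH_2\times\fH_1$ be defined as before, using
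    the polarisation $L'$. Restricting $\varphi'$ to $C_s$ and to the tails, we see that $(s,\theta,0)\in Z'$ if and only
    if $s\in Z_D$ and $\theta$ is the period of $D\subset A_s$. Thus
    \begin{equation}\label{eq:boundary}
        Z'\cap\{t=0\}\cong Z_D.
    \end{equation}

    We claim that near the origin the central fibre of $\nu'$ is contained in $\{t=0\}$. This is an instance of the known
    obstruction to smoothing a contracted elliptic tail attached at an immersed point (cf.\ \cite{pandharipande}), and we
    include the argument. Along the central fibre $\varphi'$ takes values in the fixed surface $A$. Compose it with
    $A\to A/D$ and with a local coordinate on $A/D$ centred at the image of $p$. This gives a holomorphic function $F$ on
    the part $\Sigma$ of the modified piece which lies over a sufficiently small fixed disc around $\pi(p)$. On $C^0$ the
    function $F$ vanishes on the tail, and by Lemma \ref{lem:specialise}.(2) it is a local coordinate on $C$ at $p$. So
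    $F(\partial\Sigma)$ winds once around $0$, on $C^0$ and on the nearby curves. By the argument principle there is an
    $\varepsilon>0$ such that, on each nearby smooth curve, $F$ is injective on $\Sigma\cap\{|F|<\varepsilon\}$. But by
    continuity this set contains the part of $\Sigma$ over a smaller fixed disc, which has genus one when $t\neq0$ is
    small. Such a surface does not embed in $\CC$, and the claim follows.

    By the claim and \eqref{eq:boundary}, the central fibre of $\nu'$ is the central fibre of $\nu$, of dimension one.
    Lemma \ref{lem:open} shows that $Z'$ is pure of dimension five and that the fibres of $\nu'$ are curves. Let $Y$ be an
    irreducible component of the germ $Z'$. As the germ $Z_D$ is irreducible of dimension four, $t$ does not vanish
    identically on $Y$, and $Y\cap\{t=0\}=Z_D$. At a general point of $Y$ the curve is therefore smooth and admissible,
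    $Z'$ is smooth and $\nu'$ is a submersion.

    Finally, let $p'$ be the ramification point over $\lambda_1+t^2e_1(\theta)$. It extends across $t=0$ as a half period
    on the tail, and each other point $x'$ of its fibre specialises to one of the points $x$. On $Z_D$ the map
    $\varphi'(x')-\varphi'(p')$ differs from $\sigma_x$ by a $2$-torsion point, so it is not constant by Lemma
    \ref{lem:specialise}.(3). Hence it is not constant on $Y$, and its differential is non-zero at a general point. The
    curve over a general point of $Y$ is thus good.
\end{proof}

\begin{proof}[Proof of Theorem B]
    There is a good curve of genus five with $L^2=2N$, which is a multiple of four. By Proposition \ref{prop:induction}
    and induction, for each odd $g\geq7$ every sufficiently large multiple of four occurs as $L^2$ for a good curve of
    genus $g$. For each of the finitely many even residues modulo $2N$, fix one odd $g\geq7$ such that $g-1$ has this
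    residue.

    Let $(X,H)$ be polarised with $H$ even. Write its primitive curve class as in \eqref{eq:beta}, with $2\mid r$ and
    $4\mid\ell^2$, and let $g$ be the chosen genus with $g-1=r+2Ni$ for some $i\in\ZZ$. The number
    \[q(\beta)+\frac{(g-1)^2}{2N}=\ell^2+2ri+2Ni^2\]
    is a multiple of four, and it is at least $q(H)/(2N)^2$. Once $q(H)$ exceeds a constant depending only on $n$, it is
    therefore equal to $L^2$ for a good curve $C$ of genus $g$. By Lemma \ref{lem:map} the class $\beta_C$ is primitive,
    has the same square as $\beta$ and is congruent to $\beta$ modulo $H^2(K,\ZZ)$. Lemma \ref{lem:eichler} shows that
    $(X,H)$ lies in the component of the moduli space given by Proposition \ref{prop:deform}, and the theorem follows.
\end{proof}

\end{document}
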